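# Central distributions on $p$-adic Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** — Let $G$ be a $p$-adic Lie group. We show that every central locally analytic distribution on $G$ is supported on the kernel of the adjoint representation. This determines the Bernstein centre of the locally analytic representations of every connected reductive group, including those with anisotropic factors. For reductive $G$ we also compute the Hochschild cohomology of the distribution algebra below the smallest dimension of a non-central conjugacy class, and in all degrees when $G$ is compact with anisotropic derived group.

## Introduction

### 0.1. Notation

Let $F$ be a finite extension of $\mathbf Q_p$ and $L$ a finite extension of $F$. Manifolds and Lie groups are locally $F$-analytic, paracompact and finite-dimensional. Functions take their values in $L$, and unmarked tensor products are over $F$.

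If $M$ is a manifold, we write $\mathscr C^{\rm an}(M)$ for the space of locally analytic functions, $\mathscr O_{M,x}$ for the ring of their germs at $x$, and $\mathscr D(M)$ for the dual of $\mathscr C^{\rm an}(M)$. If $M$ is compact, $\mathscr D(M)$ is a Fréchet space. In general it is the direct sum of the $\mathscr D(U)$, where $U$ runs through a partition of $M$ into compact open sets. If $Y\subset M$ is closed, $\mathscr D(M)_Y$ is the space of distributions *supported on* $Y$, i.e. killing the functions that vanish near $Y$.

Let $G$ be a Lie group of dimension $d$ with Lie algebra $\mathfrak g$. The convolution algebra $\mathscr D(G)$ contains $U(\mathfrak g)$, and $L[G]$ is dense in it. We write:

- $\mathfrak Z(G)$ for the centre of $\mathscr D(G)$, and $Z$ for the kernel of ${\rm Ad}:G\to{\rm GL}(\mathfrak g)$;
- $G_s$ for the centraliser of $s\in G$, and $\mathfrak g_s=\ker({\rm Ad}\,s-1)$ for its Lie algebra;
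- $\delta(s)=d-\dim\mathfrak g_s$, and $m(G)=\inf_{s\notin Z}\delta(s)$.

We call $G$ *reductive* if it is an open subgroup of $\mathbf G(F)$, with $\mathbf G$ connected reductive. Then $Z$ is the centre of $G$. We put $\mathfrak s=[\mathfrak g,\mathfrak g]$ and write $\beta:S(\mathfrak s)\to U(\mathfrak s)$ for the symmetrisation map. The centre of $U(\mathfrak s)$ is $F[c_1,\dots,c_r]$, where the $c_i$ are the images under $\beta$ of homogeneous, algebraically independent generators of $S(\mathfrak s)^{\mathfrak s}$.

A family $(\mu_\alpha)_{\alpha\in\mathbf N^k}$ in $\mathscr D(Z)$ is *rapidly decreasing* if it lies in $\mathscr D(Z')$ for some compact open subset $Z'$ of $Z$, and if $p^{-N|\alpha|}\mu_\alpha\to0$ for every $N$. We write $\mathscr D(Z)\{\!\{T_1,\dots,T_r\}\!\}$ for the algebra of power series with rapidly decreasing coefficients.

### 0.2. The centre of the distribution algebra

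Our first result is the following.

**Theorem 0.1.** — (i) *Let $G$ be any Lie group. A distribution that commutes with $\mathfrak g$ is supported on $Z$. Hence $\mathfrak Z(G)=\mathscr D(G)_Z^G$.*

(ii) *If $G$ is reductive, then $T_i\mapsto c_i$ defines an isomorphism of algebras*
$$\mathscr D(Z)\{\!\{T_1,\dots,T_r\}\!\}\xrightarrow{\ \sim\ }\mathfrak Z(G).$$

**Remark 0.2.** — (i) The computation of $\mathfrak Z(G)$ was undertaken by Kohlhaase [11]. He completed it for $G=\mathbf G(F)$ with $\mathbf G$ "sufficiently isotropic", for instance split. The support of a central distribution is compact and stable under conjugation, and in such a group only central conjugacy classes are bounded. This argument gives nothing for a compact group or for the multiplicative group of a division algebra. To our knowledge these cases had remained open.

(ii) The description of the invariant distributions supported on $Z$, which leads from (i) to (ii), is also essentially due to Kohlhaase. We include a proof, because its estimates are needed for th. 0.4 and 0.5.

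(iii) The centre of the Iwasawa algebra of a $p$-valued group was computed by Ardakov [1]. For smooth representations modulo $p$, see Ardakov–Schneider [2] and Dotto [6].

Le, Strauch and Wang [12] have shown that, for $F=\mathbf Q_p$, the natural map from $\mathfrak Z(G)$ to the Bernstein centre of the abelian category of solid locally analytic representations is an isomorphism. They deduce the blocks of this category under Kohlhaase's hypothesis. Th. 0.1 removes that hypothesis.

**Corollary 0.3.** — *Let $\mathbf G$ be any connected reductive group over $\mathbf Q_p$, let $G=\mathbf G(\mathbf Q_p)$, and let $L$ be large enough.*

(i) *The Bernstein centre of the category of solid locally analytic representations of $G$ is $\mathscr D(Z)\{\!\{T_1,\dots,T_r\}\!\}$.*

(ii) *It is unchanged if $\mathbf G$ is replaced by an inner form.*

(iii) *Its primitive idempotents are indexed by the characters of the torsion subgroup of $Z$.*

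For example, if $D$ is a central division algebra of degree $n$ over a $p$-adic field $K$, then $D^\times$ and ${\rm GL}_n(K)$ have the same locally analytic Bernstein centre.

### 0.3. Hochschild cohomology

Although non-central conjugacy classes do not contribute to the centre, they do contribute to its derived version. For a $\mathscr D(G)$-module $V$, put $H^i(G,V)={\rm Ext}^i_{\mathscr D(G)}(L,V)$, computed among abstract modules. As is customary for a Hopf algebra, we define
$$HH^i(G)=H^i(G,\mathscr D(G)),$$
where $\mathscr D(G)$ acts on itself by conjugation. Thus $HH^0(G)=\mathfrak Z(G)$, and the inclusion of the centre induces maps
$$\kappa^i:H^i(G,\mathfrak Z(G))\to HH^i(G).$$
If $G$ is compact and reductive, the source of $\kappa^i$ is $H^i(\mathfrak g)\otimes\mathfrak Z(G)$, where $H^i(\mathfrak g)=H^i(\mathfrak g,F)$.

**Theorem 0.4.** — *Let $G$ be reductive.*

(i) *The map $\kappa^i$ is bijective for $i<m(G)$ and injective for $i=m(G)$.*

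(ii) *Suppose that $G$ is compact. If $s\notin Z$ and $G_s$ acts trivially on $\det\mathfrak g_s$, then $\kappa^{\delta(s)}$ is not surjective.*

The condition in (ii) holds if $s$ is semisimple and its centraliser in $\mathbf G$ is connected. The range in (i) is therefore optimal for ${\rm GL}_n(\mathscr O_F)$, where $m(G)=2n-2$. It is also optimal for ${\rm SL}_1(D)$, with $D$ a central division algebra of degree $n\ge2$ over $F$. There $m(G)=n^2(1-1/\ell)$, where $\ell$ is the least prime factor of $n$.

When $G$ is compact and $\mathbf G^{\rm der}$ is anisotropic, we can compute $HH^i(G)$ for all $i$. Let $\mathscr I_s$ be the ring of germs in $\mathscr O_{G_s,s}$ that are invariant under conjugation by $\mathfrak g_s$. Let $\mathscr E^j(G)$ be the space of families $(\gamma_s)_{s\in G}$, with $\gamma_s\in H^j(\mathfrak g_s)\otimes\mathscr I_s$, such that:

- $\gamma_{gsg^{-1}}=g\cdot\gamma_s$ for all $g,s\in G$;
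- for all $t\in G_s$ close enough to $s$, the class $\gamma_t$ is obtained from $\gamma_s$ by restricting cohomology classes to $\mathfrak g_t$ and functions to the germ of $G_t$ at $t$.

The second condition makes sense because $\mathfrak g_t\subset\mathfrak g_s$ for such $t$.

**Theorem 0.5.** — *Suppose that $G$ is compact and reductive, and that $\mathbf G^{\rm der}$ is anisotropic. Then $\mathscr E^j(G)$ has a unique topology of compact type for which the Taylor coefficients of all the $\gamma_s$ are continuous, and for every $i$*
$$HH^i(G)\simeq\mathscr E^{d-i}(G)^*.$$

**Remark 0.6.** — (i) This is a locally analytic counterpart of Burghelea's decomposition [4] of the Hochschild homology of a group ring according to conjugacy classes.

(ii) Let $G={\rm SL}_1(D)$, with $D$ the quaternion division algebra over $F$. Then $HH^0(G)=L[\{\pm1\}]\{\!\{T\}\!\}$ and $HH^1(G)=0$. The space $HH^2(G)$ is dual to the space of compactly supported $1$-forms on the manifold of non-central conjugacy classes, and $HH^3(G)$ is dual to the space of class functions.

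**Question 0.7.** — Is there a description of $HH^i(G)$ in all degrees when $\mathbf G^{\rm der}$ is isotropic? We do not obtain one. Even for compact $G$, we have not computed the local contribution of the non-semisimple elements.

### 0.4. Vector fields and invariant distributions

It is classical that $\mathbf Z_p$ carries no non-zero translation invariant distribution. The reason is that a locally analytic function has a locally analytic primitive, at the cost of shrinking the radius of analyticity. The same holds for any vector field near a point where it does not vanish, and this proves th. 0.1 (i).

Integrating successively along $m$ independent directions gives the following statement, in which no group appears.

**Proposition 0.8.** — *Let a finite-dimensional Lie algebra $\mathfrak g$ act on a manifold $M$ by vector fields. Let $Y$ be the closed set of points $x$ where $\mathfrak g\to T_xM$ has rank $<m$. Then*
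$$H^i\big(\mathfrak g,\mathscr D(M)/\mathscr D(M)_Y\big)=0\quad\text{for } i<m.$$

This is proved in chap. I. Chap. II treats distributions supported on $Z$. The point there is that the projector onto the invariants of $S^n(\mathfrak s)$, and the operators that make its kernel acyclic, have norms growing at most exponentially with $n$. Th. 0.4 and 0.5 are proved in chap. III.

## I. Lie algebras of vector fields

In this chapter, $\mathfrak g$ is a Lie algebra of dimension $d$ over $F$, acting on a manifold $M$. We write $\mathfrak g_x$ and $\mathfrak g\cdot x$ for the kernel and image of $\mathfrak g\to T_xM$. The Chevalley–Eilenberg complex of a $\mathfrak g$-module $V$ is $C^\bullet(\mathfrak g,V)$, with differential $\mathbf d$.

### I.1. The Cauchy problem

The next lemma is the linear case of the $p$-adic Cauchy–Kovalevskaya theorem.

**Lemma I.1.** — *Let $R$ be the ring of power series over $L$ in $t,y_1,\dots,y_l$ that converge near $0$. Let*
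$$P=\partial_t+\sum_ia_i\partial_{y_i}+B,\qquad a_i\in R,\quad B\in{\rm M}_k(R).$$
*Then $P:tR^k\to R^k$ is bijective.*

*Proof.* — Let $v\in R^k$. Substitute $p^{2N}t$ for $t$ and $p^Ny_i$ for $y_i$, with $N$ large. We may then assume that the $a_i$, $B$ and $v$ have coefficients in $\mathscr O_L$.

Write $v=\sum v_nt^n$ and look for $u=\sum u_nt^n$ with $u_0=0$. The equation $Pu=v$ expresses $(n+1)u_{n+1}$ as a combination, with coefficients in ${\rm M}_k(\mathscr O_L[[y]])$, of $v_n$ and of the $u_j$ and $\partial_{y_i}u_j$ for $j\le n$. So there is a unique formal solution. By induction $n!\,u_n\in\mathscr O_L[[y]]^k$, and hence $u$ converges near $0$. ∎

*Proof of th. 0.1 (i).* — Let $\mathfrak g$ act on $G$ by conjugation. The induced action of $X\in\mathfrak g$ on $\mathscr D(G)$ is $\lambda\mapsto X\lambda-\lambda X$. A distribution $\lambda$ commuting with $\mathfrak g$ therefore kills $X\cdot u$ for all $X\in\mathfrak g$ and $u\in\mathscr C^{\rm an}(G)$.

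The rank of $\mathfrak g\to T_sG$ is $\delta(s)$. If $s\notin Z$, there are thus $X\in\mathfrak g$ and a local coordinate $t$ at $s$ such that $X(t)$ is a unit. Lemma I.1, applied to $X(t)^{-1}X$, shows that $X$ is surjective on $\mathscr O_{G,s}$.

Let $f$ have compact support disjoint from $Z$. We can cover this support by finitely many disjoint compact open sets $U_j$ on which $f=X_j\cdot u_j$, with $X_j\in\mathfrak g$. Extending the $u_j$ by zero gives $f=\sum X_j\cdot u_j$, so $\lambda(f)=0$. Since $\lambda$ has compact support, it is supported on $Z$.

The second assertion follows, since central and $G$-invariant distributions are the same by density of $L[G]$. ∎

### I.2. Restriction to a transversal

The following is a local $p$-adic form of a principle familiar for real Lie algebroids; compare the splitting theorem [7, 9] and the invariance results of [5].

**Proposition I.2.** — *Let $x\in M$ and $\delta=\dim\mathfrak g\cdot x$. Let $S$ be a submanifold through $x$ with $T_xM=T_xS\oplus\mathfrak g\cdot x$.*

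(i) *If $E$ is a finite-dimensional $\mathfrak g$-module, then $H^j(\mathfrak g,\mathscr O_{M,x}\otimes E)=0$ for $j>d-\delta$.*

(ii) *If $\mathfrak g_x$ is tangent to $S$, then restriction induces isomorphisms $H^j(\mathfrak g,\mathscr O_{M,x})\simeq H^j(\mathfrak g_x,\mathscr O_{S,x})$.*

(iii) *There is a cocycle in $C^{d-\delta}(\mathfrak g,\mathscr O_{M,x})$ whose value at $x$ is non-zero on $\det\mathfrak g_x$.*

*Proof.* — Choose coordinates centred at $x$ such that $S$ is defined by $x_1=\dots=x_\delta=0$. For $0\le k\le\delta$, put $R_k=\mathscr O_{M,x}/(x_1,\dots,x_k)$ and
$$A_k=\{\xi\in R_k\otimes\mathfrak g:\ \xi(x_1)=\dots=\xi(x_k)=0\text{ in }R_k\}.$$
By transversality and Nakayama's lemma, $A_k$ is the kernel of a surjection $R_k\otimes\mathfrak g\to R_k^k$. It is therefore a free direct summand of rank $d-k$.

The module $A_0$ is a Lie algebroid over $R_0$: it acts on $R_0$ by derivations, and the bracket of $\mathfrak g$ extends to it by the Leibniz rule. It also acts on $R_0\otimes E$.

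These structures pass from $k$ to $k+1$ for $k<\delta$. Indeed, put $t=x_{k+1}$ and $A'=\{\xi\in A_k:\xi(t)=0\}$. Then $A'$ is stable under the bracket, its bracket and its actions commute with multiplication by $t$, and $A_{k+1}=A'/tA'$. The Chevalley–Eilenberg formula thus defines complexes
$$\Omega_k^\bullet={\rm Hom}_{R_k}(\Lambda^\bullet A_k,R_k\otimes E)$$
and surjective restriction maps $\Omega_k^\bullet\to\Omega_{k+1}^\bullet$. We have $\Omega_0^\bullet=C^\bullet(\mathfrak g,\mathscr O_{M,x}\otimes E)$. We need the following lemma.

**Lemma I.3.** — *The kernel $N^\bullet$ of $\Omega_k^\bullet\to\Omega_{k+1}^\bullet$ is acyclic.*

*Proof.* — By transversality there is $\xi\in A_k$ with $\xi(t)=1$, and then $A_k=R_k\xi\oplus A'$. Let $\iota$ be contraction with $\xi$, and let $P=\mathbf d\iota+\iota\mathbf d$ be the Lie derivative. It commutes with $\iota$ and satisfies $P(f\omega)=\xi(f)\omega+fP\omega$. By lemma I.1, the map $P:t\Omega_k^j\to\Omega_k^j$ is bijective.

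A form lies in $N^\bullet$ if and only if its restriction to $A'$ is divisible by $t$. Hence $t\Omega_k^\bullet\subset N^\bullet$, and an element of $N^\bullet$ killed by $\iota$ lies in $t\Omega_k^\bullet$.

Let $\omega\in N^j$ be a cocycle, and let $\eta\in t\Omega_k^{j-1}$ satisfy $P\eta=\iota\omega$. Then $P\iota\eta=0$ and $\iota\eta$ is divisible by $t$, so $\iota\eta=0$. It follows that $\iota\mathbf d\eta=\iota\omega$.

Thus $\theta=\omega-\mathbf d\eta$ is a cocycle in $N^j$ killed by $\iota$. It is divisible by $t$ and killed by $P$, so it is zero. ∎

We return to prop. I.2. By the lemma, $\Omega_0^\bullet\to\Omega_\delta^\bullet$ is a surjective quasi-isomorphism. As $A_\delta$ has rank $d-\delta$, this proves (i).

Under the hypothesis of (ii), $A_\delta$ contains $\mathscr O_{S,x}\otimes\mathfrak g_x$. Both are direct summands of the same rank, so they are equal, which proves (ii).

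For (iii), take a generator of $\Omega_\delta^{d-\delta}$. It is a cocycle for reasons of degree, and it lifts to a cocycle of $\Omega_0^\bullet$. This lift has the required property because the fibre of $A_\delta$ at $x$ is $L\otimes\mathfrak g_x$. ∎

### I.3. From germs to distributions

Let $U$ be a compact open subset of $M$. The differential of $C^\bullet(\mathfrak g,\mathscr C^{\rm an}(U)\otimes E)$ commutes with multiplication by characteristic functions of compact open sets. This gives the following lemma.

**Lemma I.4.** — (i) *A cocycle on $U$ is a coboundary if and only if all its germs are.*

(ii) *A germ of a cocycle at $x\in U$ extends to a cocycle on $U$ with support in any prescribed neighbourhood of $x$.*

The space $\mathscr C^{\rm an}(U)$ is of compact type. We use the following standard facts (see [13, §1] and [8, §1.1]).

- Closed subspaces, Hausdorff quotients and countable direct sums of spaces of compact type are of compact type.
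- A continuous bijection between such spaces is a homeomorphism.
- The Hahn–Banach theorem holds over $L$.

Put $C^\bullet=C^\bullet(\mathfrak g,\mathscr C^{\rm an}(U)\otimes\det\mathfrak g)$. By Poincaré duality [10], $C^{d-\bullet}$ is the homology complex $\Lambda^\bullet\mathfrak g\otimes\mathscr C^{\rm an}(U)$, up to the signs of the differentials. Its continuous dual is therefore $C^\bullet(\mathfrak g,\mathscr D(U))$.

**Lemma I.5.** — *If $\mathbf d(C^{d-i})$ is closed in $C^{d-i+1}$, then $H^i(\mathfrak g,\mathscr D(U))$ is the continuous dual of $H^{d-i}(C^\bullet)$.*

*Proof.* — The natural map to this dual is surjective by Hahn–Banach. Now let $\phi$ be a continuous linear form on $C^{d-i}$ that kills the cocycles. It factors through $\mathbf d(C^{d-i})$, continuously because this space is closed. The resulting form extends to $C^{d-i+1}$, so $\phi$ is a coboundary. ∎

*Proof of prop. 0.8.* — We may assume that $M$ is compact. Write $M-Y$ as a countable disjoint union of compact open sets $U_j$.

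Extension by zero is a continuous injection $\bigoplus_j\mathscr C^{\rm an}(U_j)\to\mathscr C^{\rm an}(M)$. Its image consists of the functions whose Taylor series vanishes at every point of $Y$, so it is closed. The map is therefore a closed embedding, and Hahn–Banach gives
$$\mathscr D(M)/\mathscr D(M)_Y\simeq\prod_j\mathscr D(U_j).$$
By prop. I.2 (i) and lemma I.4, the complex $C^\bullet$ attached to $U_j$ is exact in degrees $>d-m$. If $i<m$, it is thus exact in degrees $d-i$ and $d-i+1$. Lemma I.5 then gives $H^i(\mathfrak g,\mathscr D(U_j))=0$. ∎

## II. Distributions supported on the centre

This chapter contains the estimates needed at the fixed points of the action, and completes the proof of th. 0.1. We normalise $|p|=p^{-1}$. The norm of a polynomial, or of a vector in a given basis, is the largest absolute value of its coefficients. The letter $C$ denotes a constant $\ge1$, independent of $n$, which may change from line to line.

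### II.1. Estimates in the enveloping algebra

Let $\mathfrak s$ be semisimple, with $c_1,\dots,c_r$ as in § 0.1. The $c_i$ act by zero on the trivial representation. Multiplying them by non-zero constants does not affect any of our statements.

Let $F'$ be a finite extension of $F$ that splits $\mathfrak s$. We identify a weight with the tuple $\lambda=(\lambda_1,\dots,\lambda_r)$ of its values on the simple coroots. The Harish-Chandra homomorphism $\chi:F'[c]\to F'[\lambda]$ sends $u$ to the function giving its eigenvalue on modules of highest weight $\lambda$. It is an isomorphism onto the invariants of the Weyl group for the action $w\cdot\lambda=w(\lambda+\rho)-\rho$. Moreover, $F'[\lambda]$ is free over $F'[c]$, with a finite basis containing $1$ (see [3, VIII, §8] and [3, V, §5]).

**Lemma II.1.** — (i) *If $u\in F'[c]$ and $\deg\chi(u)\le n$, then $|u|\le C^n|\chi(u)|$.*

(ii) *If $v\in S^n(\mathfrak s)^{\mathfrak s}$, then $\beta(v)=\sum_{|\alpha|\le n}a_\alpha c^\alpha$ with $|a_\alpha|\le C^{n+1}|v|$.*

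*Proof.* — (i) In the basis above, multiplication by $\lambda_j$ is a fixed matrix with entries in $F'[c]$. The coordinates of a monomial of degree $\le n$ thus have norm $\le C^n$. As $u$ is the coordinate of $\chi(u)$ on $1$, the bound follows.

(ii) The condition $|\alpha|\le n$ comes from the algebraic independence of the symbols of the $c_i$. Let $\mathcal U$ be the $\mathscr O_{F'}$-algebra generated by a Chevalley basis. The symmetrisation of a monomial of degree $n$ in this basis lies in $\frac1{n!}\mathcal U$, and the Harish-Chandra projection maps $\mathcal U$ to $\mathscr O_{F'}[\lambda]$. Hence $\chi(\beta(v))$ has degree $\le n$ and norm $\le C^{n+1}|v|$, and we apply (i). ∎

**Proposition II.2.** — *Let $W$ be a finite-dimensional representation of $\mathfrak s$, and let $e_n$ be the equivariant projector of $S^n(W)$ onto its invariants. There are endomorphisms $q_{1,n},\dots,q_{r,n}$ of $S^n(W)$, given by elements of $F[c]$, such that*
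$$1-e_n=\sum_ic_iq_{i,n},\qquad\|e_n\|\le C^{n+1},\qquad\|q_{i,n}\|\le C^{n+1}.$$

*Proof.* — A change of basis in $W$ changes norms on $S^n(W)$ by at most $C^n$. A small enough lattice of $\mathfrak s$ preserves the unit ball of $W$, hence that of every $S^n(W)$. After rescaling, we may therefore assume that the $c_i$ act with norm $\le1$ on all the $S^n(W)$.

Let $\lambda$ be $0$ or a highest weight of $S^n(W)$. The coordinates of all the $w\cdot\lambda$ are integers between $-N$ and $N$, where $N=a(n+1)$ for an integer $a$ independent of $n$. Put
$$B(\lambda)=\prod_{j=1}^r\prod_{k=1}^N\Big(1-\frac{\lambda_j^2}{k^2}\Big),\qquad P(\lambda)=\sum_wB(w\cdot\lambda).$$
For dominant $\lambda$, we have $w\cdot\lambda=0$ only if $w=1$ and $\lambda=0$. So $P(0)=1$, and $P$ vanishes at every non-zero highest weight of $S^n(W)$.

The polynomial $P$ is invariant, so $P=\chi(u)$ for some $u\in F'[c]$. This element acts on $S^n(W)$ as $e_n$, and its constant term is $1$. Moreover $\deg P\le2rN$ and $N!^{2r}P\in\mathbf Z[\lambda]$. Lemma II.1 (i) gives $|u|\le C^{n+1}$.

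We can therefore write $1-u=\sum c_iQ_i$ with $|Q_i|\le C^{n+1}$. Since $e_n$ and the $c_i$ are defined over $F$, we obtain the $q_{i,n}$ by applying an $F$-linear retraction $F'\to F$ to the coefficients of the $Q_i$. ∎

**Corollary II.3.** — *Let $\mathfrak h$ be a reductive Lie algebra, and let $V=\mathscr O_{\mathfrak h,0}$ with the adjoint action. Then $V=V^{\mathfrak h}\oplus V'$ with $H^\bullet(\mathfrak h,V')=0$. In particular $H^j(\mathfrak h,V)=H^j(\mathfrak h)\otimes V^{\mathfrak h}$.*

*Proof.* — The elements of $V$ are the series $\sum f_n$, with $f_n\in L\otimes S^n(\mathfrak h^*)$ of at most exponential growth. Apply prop. II.2 to $\mathfrak s=[\mathfrak h,\mathfrak h]$ and $W=\mathfrak h^*$. Acting degree by degree, the $e_n$ and $q_{i,n}$ define commuting $\mathfrak h$-endomorphisms $e$ and $q_i$ of $V$.

The image of $e$ is $V^{\mathfrak h}$, and $1=\sum c_iq_i$ on $V'=\ker e$. Each $c_i$ is central in $U(\mathfrak h)$ and kills the trivial module, so it acts by zero on ${\rm Ext}^\bullet_{U(\mathfrak h)}(F,V')$. These groups therefore vanish. ∎

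### II.2. Expansion along the centre

Let $G$ be reductive. Choose a basis $X_1,\dots,X_k$ of $\mathfrak s$, with coordinates $x_1,\dots,x_k$, and let $\mathfrak s_0$ be the $\mathscr O_F$-lattice it spans. Multiplying the basis by a large power of $p$, we arrange that:

- the map $(z,x)\mapsto z\exp x$ identifies $Z\times\mathfrak s_0$ with an open neighbourhood of $Z$ in $G$;
- in the coordinates $x$, the left invariant vector fields attached to the $X_j$ have coefficients in $\mathscr O_F[[x]]$.

For $\nu\in\mathbf N^k$, put $X^{(\nu)}=\beta(X^\nu)/\nu!$. This distribution sends $f$ to the coefficient of $x^\nu$ in $f(\exp x)$.

**Lemma II.4.** — *The map $(\lambda_\nu)\mapsto\sum_\nu\lambda_\nu X^{(\nu)}$ is a bijection from the rapidly decreasing families in $\mathscr D(Z)$ onto $\mathscr D(G)_Z$.*

*Proof.* — Let $Z'\subset Z$ be compact open and let $f\in\mathscr C^{\rm an}(G)$. For $N$ large, we have $f(z\exp x)=\sum\phi_\nu(z)x^\nu$ in $\mathscr C^{\rm an}(Z'\times p^N\mathfrak s_0)$, and the family $(p^{N|\nu|}\phi_\nu)$ is bounded in $\mathscr C^{\rm an}(Z')$. This holds uniformly for $f$ in a bounded set. So a rapidly decreasing family in $\mathscr D(Z')$ defines a distribution $f\mapsto\sum\lambda_\nu(\phi_\nu)$ supported on $Z'$.

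Conversely, let $\lambda$ be supported on $Z'$, and put $\lambda_\nu(\phi)=\lambda(\phi(z)x^\nu)$. For each $N$, the functions $p^{-N|\nu|}x^\nu\mathbf 1_{p^N\mathfrak s_0}$ form a bounded set. Hence $(p^{-N|\nu|}\lambda_\nu)$ is bounded for every $N$, which means that $(\lambda_\nu)$ is rapidly decreasing. The two constructions are inverse to each other. ∎

**Corollary II.5.** — *We have $\mathfrak Z(G)=\mathscr D(G)_Z^{\mathfrak g}$ and $H^\bullet\big(\mathfrak g,\mathscr D(G)_Z/\mathfrak Z(G)\big)=0$.*

*Proof.* — Since $p^{-|\nu|}\le|\nu!|\le1$, the factorials do not affect rapid decrease. Lemma II.4 thus describes $\mathscr D(G)_Z$ as the space of series $\sum_n\lambda_n$, with $\lambda_n\in\mathscr D(Z)\otimes\beta(S^n(\mathfrak s))$, whose coefficients are rapidly decreasing. The conjugation action is termwise.

The $\mathfrak g$-invariant series are those with $\lambda_n\in\mathscr D(Z)\otimes\beta(S^n(\mathfrak s)^{\mathfrak s})$. They are $G$-invariant because $\mathbf G$ is connected. Together with th. 0.1 (i), this gives the first assertion.

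The operators of prop. II.2, for $W=\mathfrak s$, preserve rapid decrease. The second assertion follows as in cor. II.3. ∎

### II.3. End of the proof of th. 0.1

For each $n$, choose a basis $(v_{n,l})_l$ of the unit ball of $S^n(\mathfrak s)^{\mathfrak s}$. By the last proof, the elements of $\mathfrak Z(G)$ are the series $\sum\lambda_{n,l}\beta(v_{n,l})$ whose coefficients lie in some $\mathscr D(Z')$ and satisfy $p^{-Nn}\lambda_{n,l}\to0$ for all $N$. The coefficients are uniquely determined.

The $\beta(v_{n,l})$ and the $c^\alpha$ are two bases of $F[c]$, and we compare them.

By lemma II.1 (ii), $\beta(v_{n,l})$ is a combination of the $c^\alpha$ with $|\alpha|\le n$, with coefficients bounded by $C^{n+1}$.

In the other direction, rescale the $c_i$ so that they lie in the $\mathscr O_F$-algebra generated by the $X_j$, and let $b$ bound their degrees. The second condition of § II.2 shows that $c^\alpha(x^\nu)\in\mathscr O_F$, and
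$$c^\alpha=\sum_{|\nu|\le b|\alpha|}c^\alpha(x^\nu)\,X^{(\nu)}.$$
So $c^\alpha$ is a combination of the $\beta(v_{n,l})$ with $n\le b|\alpha|$, with coefficients bounded by $C^{|\alpha|+1}$.

For each $Z'$, the two changes of basis therefore extend to continuous maps between the spaces of rapidly decreasing families in $\mathscr D(Z')$. They are inverse to each other on finite sums, hence everywhere. This proves the bijectivity in th. 0.1 (ii). Multiplicativity is clear on finite sums and follows in general by continuity. ∎

*Proof of cor. 0.3.* — Assertion (i) follows from th. 0.1 and the theorem of [12] recalled in § 0.2.

Inner automorphisms act trivially on the centre of $\mathbf G$ and on $S(\mathfrak s)^{\mathfrak s}$. An inner twist therefore identifies these objects over $\mathbf Q_p$, which gives (ii).

For (iii), write $Z\simeq\Delta\times\mathbf Z_p^a\times\mathbf Z^b$ with $\Delta$ finite. By the Amice transform, $\mathscr D(\mathbf Z_p^a\times\mathbf Z^b)$ is a ring of Laurent polynomials over the ring of functions on an open polydisc, so it is a domain. Hence $\mathfrak Z(G)$ is a product of domains indexed by the characters of $\Delta$. ∎

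## III. Hochschild cohomology

In this chapter $G$ is reductive, and we prove th. 0.4 and 0.5. As $G$ acts trivially on $\det\mathfrak g$, we omit this twist from the duality of § I.3.

### III.1. From $\mathfrak g$ to $G$

Let $\mathscr D^\infty(G)=\mathscr D(G)/\mathscr D(G)\mathfrak g$, the algebra dual to the locally constant functions. Schneider and Teitelbaum [14, §3] show that the standard complex $\mathscr D(G)\otimes\Lambda^\bullet\mathfrak g$ is a free resolution of $\mathscr D^\infty(G)$. For every $\mathscr D(G)$-module $V$, change of rings thus gives a spectral sequence
$${\rm Ext}^a_{\mathscr D^\infty(G)}\big(L,H^b(\mathfrak g,V)\big)\Longrightarrow H^{a+b}(G,V).$$

**Lemma III.1.** — (i) *If $H^i(\mathfrak g,V)=0$ for $i<m$, then $H^i(G,V)=0$ for $i<m$.*

(ii) *If $G$ is compact, then $H^i(G,V)=H^i(\mathfrak g,V)^G$.*

*Proof.* — Assertion (i) is immediate from the spectral sequence.

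If $G$ is compact, $\mathscr D^\infty(G)$ is a product of finite-dimensional simple algebras, one of which is the trivial module $L$. This module is therefore projective, and $H^i(G,V)={\rm Hom}_{\mathscr D^\infty(G)}(L,H^i(\mathfrak g,V))$.

Let $g_1,\dots,g_k$ generate $G$ topologically. The $g_j-1$ generate the unit left ideal in every other factor, since a non-trivial irreducible representation has no invariants. So they generate the kernel of $\mathscr D^\infty(G)\to L$, and this Hom is the space of $G$-invariants. ∎

Since $\mathbf G$ is connected, it acts trivially on $H^i(\mathfrak g)$. Thus (ii) gives the formula $H^i(G,\mathfrak Z(G))=H^i(\mathfrak g)\otimes\mathfrak Z(G)$ stated in § 0.3.

*Proof of th. 0.4 (i).* — The module $V=\mathscr D(G)/\mathfrak Z(G)$ is an extension of $\mathscr D(G)/\mathscr D(G)_Z$ by $\mathscr D(G)_Z/\mathfrak Z(G)$. By prop. 0.8 and cor. II.5, we have $H^i(\mathfrak g,V)=0$ for $i<m(G)$. By lemma III.1 the same holds for $H^i(G,V)$, and the long exact sequence gives the result. ∎

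### III.2. Classes carried by an orbit

*Proof of th. 0.4 (ii).* — Let $Y_1,\dots,Y_j$ be a basis of $\mathfrak g_s$. Define a continuous linear form on $C^j(\mathfrak g,\mathscr C^{\rm an}(G))$ by
$$\phi(\omega)=\omega(Y_1,\dots,Y_j)(s).$$
By hypothesis it is fixed by $G_s$, and $\mathfrak g_s$ is unimodular.

Evaluation at $s$ is a map of complexes to $C^\bullet(\mathfrak g_s,L)$, whose differential into the top degree vanishes by unimodularity. So $\phi$ kills coboundaries. In other words, $\phi$ is a cocycle in $C^{\delta(s)}(\mathfrak g,\mathscr D(G))$.

The algebra $\mathscr D(G)$ acts on $C^\bullet(\mathfrak g,\mathscr D(G))$ by conjugation, commuting with $\mathbf d$, and $\mathfrak g$ acts through Lie derivatives, which are null-homotopic. By Hahn–Banach, choose $\mu\in\mathscr D(G)$ whose restriction to locally constant functions is the Haar integral. Then $(g-1)\mu\in\mathscr D(G)\mathfrak g$ for all $g\in G$. The class of $\mu\cdot\phi$ is therefore $G$-invariant, and by lemma III.1 it is an element of $HH^{\delta(s)}(G)$.

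By prop. I.2 (iii) and lemma I.4, there is a cocycle $\omega$ on $G$ with $\phi(\omega)\ne0$. The function $u(g)=\phi(g^{-1}\cdot\omega)$ is locally analytic. Its derivatives vanish, because Lie derivatives of cocycles are coboundaries. It is thus a locally constant function on the conjugacy class $G/G_s$ of $s$.

The number $u(g)$ depends only on the value of $\omega$ at $gsg^{-1}$. Multiply $\omega$ by the characteristic function of a small compact open neighbourhood of $s$ disjoint from $Z$. Then $u$ becomes a non-zero multiple of the characteristic function of a non-empty compact open set, so
$$(\mu\cdot\phi)(\omega)=\mu(u)\neq0.$$
On the other hand, $\omega$ is a cocycle vanishing near $Z$. It is therefore killed by all coboundaries and by all cochains with values in $\mathfrak Z(G)$. So the class of $\mu\cdot\phi$ is not in the image of $\kappa^{\delta(s)}$. ∎

### III.3. Anisotropic groups

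We now assume that $G$ is compact and $\mathbf G^{\rm der}$ anisotropic. Every $s\in G$ is then semisimple. Hence $\mathfrak g_s$ is reductive and $\mathfrak g=\mathfrak g_s\oplus({\rm Ad}\,s-1)\mathfrak g$.

The submanifold $G_s$ thus satisfies the hypotheses of prop. I.2 (ii) at $s$. In the chart $x\mapsto s\exp x$, the action of $\mathfrak g_s$ on it is the adjoint action. Prop. I.2 and cor. II.3 give
$$H^j(\mathfrak g,\mathscr O_{G,s})\simeq H^j(\mathfrak g_s)\otimes\mathscr I_s.$$
Put $\mathscr H^j=H^j(\mathfrak g,\mathscr C^{\rm an}(G))$. For $h\in\mathscr H^j$, let $\gamma_s(h)\in H^j(\mathfrak g_s)\otimes\mathscr I_s$ be its germ at $s$. By lemma I.4, each map $\gamma_s$ is surjective, and $h$ is determined by the family $(\gamma_s(h))_s$.

**Lemma III.2.** — *The space $\mathscr H^j$ is Hausdorff, of compact type, and the action of $G$ on it is smooth. Averaging over $G$ is a continuous projector onto $(\mathscr H^j)^G$.*

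*Proof.* — Let $\omega$ be a cocycle. Restrict it to $\mathfrak g_s$ and $G_s$, and take its $n$-th Taylor coefficient at $s$. The class of this coefficient in the finite-dimensional space $H^j(\mathfrak g_s,L\otimes S^n(\mathfrak g_s^*))$ is the $n$-th Taylor coefficient of $\gamma_s(\omega)$, which is therefore continuous in $\omega$.

The coboundaries are the cocycles for which all these coefficients vanish. They form a closed subspace, so $\mathscr H^j$ is Hausdorff and of compact type.

The action of $G$ on $\mathscr H^j$ is locally analytic and $\mathfrak g$ acts by zero, so it is smooth.

Write $\mathscr H^j$ as an inductive limit of Banach spaces. Each of them is a countable union of closed subspaces fixed by open subgroups. By Baire's theorem it is fixed by a single open subgroup. On it, averaging is a finite sum, hence continuous. ∎

**Lemma III.3.** — *The map $h\mapsto(\gamma_s(h))_s$ is a bijection from $(\mathscr H^j)^G$ onto $\mathscr E^j(G)$.*

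*Proof.* — Let $h\in\mathscr H^j$ and $s\in G$. On a neighbourhood of $s$ in $G_s$, the restriction of $h$ to $\mathfrak g_s$ is cohomologous to a representative of $\gamma_s(h)$. For $t\in G_s$ near $s$, the restriction that defines $\gamma_t(h)$ factors through this one. So the family attached to any $h$ satisfies the second condition in the definition of $\mathscr E^j(G)$. It satisfies the first if and only if $h$ is invariant. It remains to prove surjectivity.

Let $(\gamma_s)\in\mathscr E^j(G)$. Fix $s$, and choose $h\in\mathscr H^j$ with $\gamma_s(h)=\gamma_s$. By the second condition, $\gamma_t(h)=\gamma_t$ for $t$ in a neighbourhood $S$ of $s$ in $G_s$.

Let $K$ be an open subgroup fixing $h$. By the first condition, the equality extends to the $K$-conjugates of $S$. These cover a neighbourhood of $s$ in $G$, since conjugation $K\times S\to G$ is a submersion at $(1,s)$.

The family $(\gamma_s)$ thus comes locally from elements of $\mathscr H^j$. Gluing these along a finite partition of $G$ into compact open sets gives a class with germs $\gamma_s$. It is invariant because its family of germs is. ∎

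*Proof of th. 0.5.* — Lemmas III.2 and III.3 give $\mathscr E^j(G)$ a topology of compact type for which the Taylor coefficients are continuous. The identity map between two such topologies has closed graph, so they coincide.

By lemma III.2, all the differentials of $C^\bullet(\mathfrak g,\mathscr C^{\rm an}(G))$ have closed image. Lemma I.5 therefore gives $H^i(\mathfrak g,\mathscr D(G))=(\mathscr H^{d-i})^*$. Using lemma III.1, the continuous projector of lemma III.2, and lemma III.3, we obtain
$$HH^i(G)=\big((\mathscr H^{d-i})^*\big)^G=\big((\mathscr H^{d-i})^G\big)^*=\mathscr E^{d-i}(G)^*.\qquad∎$$
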